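\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemdefn}[thm]{Lemma and Definition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remdefn}[thm]{Remark and Definition}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\PSet}{\mathcal{P}}
\newcommand{\Pfin}{\PSet_{\omega}}
\newcommand{\pow}{\PSet^{\star}_{\kappa}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}[1]{\langle #1\rangle}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Finite Powerset Is Not Tensorable]{A Simple Proof That Finite Powerset\\ Is Not Tensorable}
\author{Claude}
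\date{Autonomous unpublished manuscript}
\keywords{Monads, tensor products, finite powerset, algebraic effects}

\begin{abstract}
The tensor of two monads on $\Set$ combines their operations subject to mutual commutation. Bowler, Goncharov, Levy and Schr\"oder showed that it need not exist, even when one factor is the finite powerset monad. Their second factor is given by an intricate equational theory, and their proof uses Ramsey's theorem and cofinality arguments. We show that the explicit monad $X\mapsto X+(\Nat\times\PSet X)$ will do. The only combinatorial fact in the proof is the inequality $|E\cup F|\le|E|+|F|$ for finite sets. We also give short proofs for the two specific counterexamples of those authors, and for their theorem that powerset monads with an uncountable bound are tensorable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A monad on $\Set$ can be read as an equational theory or, following Moggi~\cite{Moggi91}, as a computational effect. A basic way of combining two monads is the \emph{tensor}, in which each operation of one factor commutes with each operation of the other. The construction goes back to Freyd~\cite{Freyd66}, and in semantics it accounts for the state, reader and writer monad transformers~\cite{HPP06,HLPP07}. Two monads that are \emph{ranked}, i.e.\ presented by sets of operations, always have a tensor. In general there is a problem of size, since alternating operations from the two factors might produce a proper class of elements from a set of generators. A monad is \emph{tensorable} if it has a tensor with every monad on $\Set$.

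The existence question was raised by Manes~\cite{Manes69}. Goncharov and Schr\"oder proved that all \emph{uniform} monads, among them powerset and continuations, are tensorable~\cite{GS11b}. They also found the first counterexample: a well-order monad $\CW$ has no tensor with the free monad on two binary operations~\cite{GS11a}. Bowler, Goncharov, Levy and Schr\"oder~\cite{BGLS13} then treated the $\kappa$-bounded powerset monads $\PSet_\kappa$. These are tensorable for every uncountable regular $\kappa$, whereas finite powerset $\Pfin$ has no tensor with a certain monad $\CM$. The monad $\CM$ is presented by a proper class of operations indexed by triples of ordinals. Their interpretation involves two nested cofinality quantifiers and a subsumption relation between sequences, and Ramsey's theorem is used to show that they preserve joins. We know of no other proof that $\Pfin$ is not tensorable.

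Here we give a proof that needs none of this apparatus. The second factor is
\[
QX=X+(\Nat\times\PSet X).
\]
We let it act on sequences of ordinals. To a set of such sequences we attach the least ordinal that its members exceed only a bounded number of times. The $n$-th operation of $Q$ essentially writes the successor of this ordinal in position $n$. The bounds add under joins, which gives commutation with $\Pfin$. Sequences with a single non-zero entry do not affect boundedness, which gives the equations of $Q$. Joins of more and more such sequences do affect it, and so countably many generators produce arbitrarily many elements.

Two ideas are inherited from~\cite{GS11a,BGLS13}. One is the general strategy of building arbitrarily large algebras on a fixed set of generators. The other, from~\cite{BGLS13}, is to use operations whose outputs go unnoticed by further operations until they have been joined. Moreover, it was observed in~\cite{GS11b} that families of finite sets of unbounded size are what prevents $\Pfin$ from being uniform. Our contribution is to turn this unboundedness directly into a counterexample.

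Sections~\ref{sec:monads} and~\ref{sec:tensors} recall the definitions and prove the standard size bound for tensor algebras. Section~\ref{sec:positive} condenses the argument of~\cite{BGLS13} for uncountable bounds. The main proof is in Section~\ref{sec:finpow}. In Section~\ref{sec:earlier} we give short proofs for the original monads $\CM$ and $\CW$, so that the main results of~\cite{BGLS13} are also recovered exactly as stated there. Sections~\ref{sec:positive}, \ref{sec:finpow} and~\ref{sec:earlier} can be read independently of each other.

\subsection*{Foundational Conventions}
As in~\cite{BGLS13}, the ambient theory is von Neumann--Bernays--G\"odel set theory with choice, and \emph{small} means set-sized. Algebras whose carrier might be a proper class are needed only for the positive result.

\section{Monads and Their Algebras}\label{sec:monads}

\noindent We present a \emph{monad} $T$ on $\Set$ as a Kleisli triple. Thus we have sets $TX$, units $\eta\colon X\to TX$, and for each $f\colon X\to TY$ an extension $f^*\colon TX\to TY$, such that
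\[
f^*\eta=f,\qquad \eta^*=\id,\qquad g^*f^*=(g^*f)^*.
\]
A \emph{monad morphism} $\tau\colon T\to R$ is a family of maps $TX\to RX$ with $\tau\eta=\eta$ and $\tau f^*=(\tau f)^*\tau$.

\begin{defi}
A \emph{$T$-algebra} is a set or class $A$ with an \emph{operation} $p^A\colon A^I\to A$ for every set $I$ and every $p\in TI$, such that
\begin{equation}\label{eq:alg}
\eta(j)^A(a)=a_j,\qquad (f^*p)^A(a)=p^A\bigl(f(i)^A(a)\mid i\in I\bigr)
\end{equation}
for all $a\in A^J$, $j\in J$, $p\in TI$ and $f\colon I\to TJ$.
\end{defi}

\noindent Small $T$-algebras correspond to Eilenberg--Moore algebras $\xi\colon TA\to A$ via $p^A(a)=\xi(Ta(p))$. The free algebra $TX$ has operations $p^{TX}(a)=a^*p$. For a family $x\in A^J$, the set
\[
T[x]=\{q^A(x)\mid q\in TJ\}
\]
contains every $x_j$ by the first equation in~\eqref{eq:alg}, and is closed under the operations by the second. It is therefore the subalgebra generated by $x$. For a subset $X$ of $A$ we write $T[X]$, regarding $X$ as a family indexed by itself.

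A \emph{large theory} consists of a class of operation symbols, each with a set as its arity, and a class of equations. It \emph{has small free algebras} if the terms over any set, modulo the equations, form a set. Such a theory induces a monad, whose algebras are the models of the theory equipped with their term operations~\cite{Linton66}.

\begin{exa}\label{exa:monads}\mbox{}
\begin{enumerate}
\item For an infinite regular cardinal $\kappa$, let $\PSet_\kappa X$ consist of the subsets of $X$ of size less than $\kappa$, and $\pow X$ of the non-empty ones. The algebras of these monads are the posets in which all such subsets have joins. The operation given by $U\subseteq I$ is $a\mapsto\bigvee_{i\in U}a_i$.
\item\label{item:cont} For a set $A$, the \emph{continuation monad} $K_A$ sends $I$ to the set of maps $A^I\to A$. Its unit picks out the projections, and extension is substitution. Equations~\eqref{eq:alg} say exactly that $p\mapsto p^A$ is a monad morphism $T\to K_A$ (cf.~\cite{Kock70}).
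\end{enumerate}
\end{exa}

\section{Tensors and Their Algebras}\label{sec:tensors}

\noindent The notions in this section are those of~\cite{Manes69,HLPP07,BGLS13}.

\begin{defi}
Elements $p\in RI$ and $q\in RJ$ of a monad $R$ \emph{commute} if
\begin{equation}\label{eq:comm}
\bigl(\lambda i.\,(\lambda j.\,\eta(i,j))^*q\bigr)^*p=\bigl(\lambda j.\,(\lambda i.\,\eta(i,j))^*p\bigr)^*q
\end{equation}
in $R(I\times J)$. Monad morphisms $\tau\colon T\to R$ and $\sigma\colon S\to R$ form a \emph{commuting cocone} if every $\tau(p)$ commutes with every $\sigma(q)$. The \emph{tensor} $T\otimes S$, if it exists, is the initial commuting cocone.
\end{defi}

\begin{defi}
A \emph{$(T,S)$-tensor algebra} is a $T$-algebra and an $S$-algebra on the same carrier $A$ that satisfy the \emph{tensor law}
\begin{equation}\label{eq:tensor}
p^A\bigl(q^A(a_{ij}\mid j\in J)\mid i\in I\bigr)=q^A\bigl(p^A(a_{ij}\mid i\in I)\mid j\in J\bigr)
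\end{equation}
for all $p\in TI$, $q\in SJ$ and $a\in A^{I\times J}$.
\end{defi}

\noindent In particular, a $(T,\Pfin)$-tensor algebra is a join semilattice with a least element, together with a $T$-algebra structure whose operations $A^I\to A$ preserve binary joins and the least element. Our negative results use the following necessary condition.

\begin{lem}\label{lem:bound}
Suppose that $R=T\otimes S$ exists. Then in any small $(T,S)$-tensor algebra $A$, the subalgebra generated by a family $x\in A^J$ has at most $|RJ|$ elements.
\end{lem}
\begin{proof}
The two structures on $A$ are monad morphisms $T\to K_A\leftarrow S$, and~\eqref{eq:tensor} is equation~\eqref{eq:comm} in $K_A$. So both morphisms factor through a morphism $R\to K_A$. This makes $A$ an $R$-algebra whose operations include those of $T$ and $S$. Hence the subalgebra in question is contained in $R[x]$, which is an image of $RJ$.
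\end{proof}

\begin{remdefn}\label{rem:genuine}
Tensor algebras are the models of a large theory, whose equations are~\eqref{eq:tensor} and~\eqref{eq:alg} for both monads. If this theory has small free algebras, then the induced monad $F$ is the tensor. Indeed, $F$ is a commuting cocone by construction. For any commuting cocone $R$, the sets $RX$ are tensor algebras and the maps $f^*$ between them are homomorphisms. A cocone morphism $F\to R$ is therefore the same as a family of unit-preserving homomorphisms $FX\to RX$, and by freeness there is exactly one such family.

Following~\cite{BGLS13}, we call a tensor \emph{genuine} if it arises in this way, and \emph{spurious} otherwise. A monad is \emph{genuinely tensorable} if it has a genuine tensor with every monad. Lemma~\ref{lem:bound} applies to tensors of both kinds.
\end{remdefn}

\section{Powerset Monads With an Uncountable Bound}\label{sec:positive}

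\noindent Let $\kappa$ be an uncountable regular cardinal, let $S$ be $\PSet_\kappa$ or $\pow$, and let $T$ be any monad. We use the idea of~\cite[Section~4]{BGLS13}, which is to take countable joins along a chain of length $\omega$. Choosing one element from each stage lets us treat both kinds of operation at once.

\begin{lem}\label{lem:small}
Every subset $X$ of a possibly large $(T,S)$-tensor algebra $A$ is contained in a small subalgebra.
\end{lem}
\begin{proof}
If $S=\PSet_\kappa$, assume that $X$ contains the least element $\bot$. Put
\[
X_0=T[X],\qquad X_{n+1}=T[X_n]\cup S[X_n],\qquad
C=\Bigl\{\,\bigvee_{n\in\Nat}x_n\Bigm| x_n\in X_n\text{ for all }n\Bigr\}.
\]
Then $C$ is a set containing $X$. Let $g\colon A^I\to A$ be an operation of $T$ or of $S$, and let $c_i=\bigvee_n x_{i,n}$ with $x_{i,n}\in X_n$ for $i\in I$. By the tensor law, or because joins commute with joins,
\[
g(c_i\mid i\in I)=\bigvee_{n\in\Nat}y_{n+1},\qquad\text{where } y_{n+1}=g(x_{i,n}\mid i\in I)\in X_{n+1}.
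\]
This element lies in $C$ provided that there is $y_0\in X_0$ with $y_0\le y_1$. If $g$ comes from $T$, take $y_0=y_1$. If $g$ is the join over $U\subseteq I$, take $y_0=x_{i,0}$ for some $i\in U$, or $y_0=\bot$ if $U$ is empty. So $C$ is a subalgebra.
\end{proof}

\noindent Applied to the generators of a free tensor algebra, the lemma shows that this algebra is small. This proves

\begin{thm}
The monads $\PSet_\kappa$ and $\pow$ are genuinely tensorable whenever $\kappa$ is regular and uncountable.
\end{thm}

\section{Finite Powerset Is Not Tensorable}\label{sec:finpow}

\noindent We come to the main proof. The partner of $\Pfin$ has, for each $n\in\Nat$, an operation that takes a set of arguments and discards those that are themselves results of operations. We regard the summands of a disjoint union as subsets of it, and write $f[U]$ for the image of $U$ under $f$.

\begin{lemdefn}
There is a monad $Q$ with $QX=X+(\Nat\times\PSet X)$, whose unit is the inclusion of $X$, and in which $f\colon X\to QY$ has the extension
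\[
f^*(x)=f(x),\qquad f^*(n,U)=(n,\,f[U]\cap Y).
\]
\end{lemdefn}
\begin{proof}
The unit laws are clear. For $g\colon Y\to QZ$, the maps $g^*f^*$ and $(g^*f)^*$ agree on $X$. They agree on pairs $(n,U)$ because $g^*(f(x))\in Z$ holds precisely when $f(x)\in Y$ and $g(f(x))\in Z$.
\end{proof}

\noindent Fix an ordinal $\delta>0$, and let $A=A_\delta$ be the set of all $\Nat$-indexed sequences of ordinals $\le\delta$. This is a semilattice under pointwise maximum, with the zero sequence as least element. Write $e_n(\alpha)$ for the sequence that has $\alpha$ in position $n$ and $0$ elsewhere.

\begin{defi}
An ordinal $\alpha$ \emph{almost bounds} a set $Y\subseteq A$ if there is $m\in\Nat$ such that every member of $Y$ has at most $m$ entries greater than $\alpha$. We write $r(Y)$ for the least such $\alpha$.
\end{defi}

\noindent Clearly $r(Y)\le\delta$, and $\alpha$ almost bounds $Y$ if and only if $\alpha\ge r(Y)$.

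\begin{lem}\label{lem:r}\mbox{}
\begin{enumerate}
\item For all $a,b\in A^I$ we have $r\{a_i\vee b_i\mid i\in I\}=\max\bigl(r\{a_i\mid i\in I\},\,r\{b_i\mid i\in I\}\bigr)$.
\item Adding any set of elements of the form $e_n(\beta)$ to $Y$ leaves $r(Y)$ unchanged.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The positions where $a_i\vee b_i$ exceeds $\alpha$ are those where $a_i$ or $b_i$ does. Their number is bounded independently of $i$ if and only if this is so for both $a_i$ and $b_i$.

(2) The sequence $e_n(\beta)$ exceeds any given ordinal in at most one position.
\end{proof}

\noindent Put $\alpha'=\alpha+1$ for $0<\alpha<\delta$, and put $0'=0$ and $\delta'=\delta$. The map $\alpha\mapsto\alpha'$ is monotone. We interpret each $i\in I\subseteq QI$ as the projection $a\mapsto a_i$, and the other elements of $QI$ by
\[
(n,U)^A(a)=e_n\bigl((r\{a_i\mid i\in U\})'\bigr)\qquad(a\in A^I).
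\]

\begin{lem}\label{lem:talg}
With these operations, $A_\delta$ is a $(Q,\Pfin)$-tensor algebra.
\end{lem}
\begin{proof}
In~\eqref{eq:alg}, only the second equation with $p=(n,U)$ needs an argument. Its two sides are $e_n(r(Y)')$ and $e_n(r(Z)')$, where
\[
Y=\{a_j\mid j\in f[U]\cap J\},\qquad Z=\{f(i)^A(a)\mid i\in U\}.
\]
The indices $i\in U$ with $f(i)\in J$ contribute exactly $Y$ to $Z$, and the others contribute elements of the form $e_k(\beta)$. So $r(Y)=r(Z)$ by Lemma~\ref{lem:r}(2).

Projections preserve finite joins. The operation $(n,U)^A$ preserves the least element because $0'=0$. It preserves binary joins by Lemma~\ref{lem:r}(1), since $\alpha\mapsto e_n(\alpha')$ is a monotone map on a chain and hence sends maxima to joins.
\end{proof}

\begin{lem}\label{lem:gen}
Let $B\subseteq A_\delta$ contain $e_n(1)$ for all $n\in\Nat$, and be closed under binary joins and the operations of $Q$. Then $|B|\ge|\delta|$.
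\end{lem}
\begin{proof}
We show by induction on $\alpha<\delta$ that $e_n(\alpha+1)\in B$ for all $n$. For $\alpha=0$ this is assumed. For $\alpha>0$, the induction hypothesis shows that $B$ contains the set
\[
Y=\{e_0(\beta+1)\vee\dots\vee e_m(\beta+1)\mid \beta<\alpha,\ m\in\Nat\}.
\]
No entry of a member of $Y$ exceeds $\alpha$, while each $\beta<\alpha$ is exceeded in arbitrarily many positions. Hence $r(Y)=\alpha$. Applying the operation $(n,Y)\in QY$ to the inclusion $Y\to A$ yields $e_n(\alpha+1)\in B$.
\end{proof}

\noindent So countable families generate arbitrarily large subalgebras of small $(Q,\Pfin)$-tensor algebras. Lemma~\ref{lem:bound} now gives

\begin{thm}\label{thm:main}
The monads $Q$ and $\Pfin$ have no tensor, genuine or spurious. In particular, tensors of monads on $\Set$ need not exist, and finite powerset is not tensorable.
\end{thm}

\begin{rem}
Let $\sigma\colon S\to\Pfin$ be a monad morphism whose image contains a two-element set. Through $\sigma$, each $A_\delta$ is a $(Q,S)$-tensor algebra whose subalgebras are closed under binary joins. By Lemmas~\ref{lem:gen} and~\ref{lem:bound}, $Q\otimes S$ does not exist. This covers the further examples in~\cite[Section~5]{BGLS13}, namely the theories of a binary operation and at most one constant whose equations hold for $\vee$ and $\bot$. Among them are non-empty finite sets, and lists and finite multisets with or without the empty one. Taking supports, it also covers finitely supported probability distributions.
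\end{rem}

\section{The Two Earlier Counterexamples}\label{sec:earlier}

\noindent Theorem~\ref{thm:main} does not depend on this section. Its purpose is to show that the particular monads considered in~\cite{GS11a,BGLS13} can also be handled briefly.

We begin with the monad $\CM$ of~\cite[Section~5]{BGLS13}. Write $\alpha^+$ for the least regular ordinal above $\alpha$, and put $B_\alpha=\{(\gamma,\beta,i)\mid\gamma<\alpha,\ \beta<\gamma^+,\ i<\omega\}$. All we need about this set is that $|B_\alpha|\ge|\alpha|$. The theory of $\CM$ has a constant $c$, and symbols $f_{\alpha,\beta,i}$ of arity $B_\alpha$ for $\alpha>0$, $\beta<\alpha^+$ and $i<\omega$. It has the equation
\begin{equation}\label{eq:M}
f_{\alpha,\beta,i}(t_b\mid b\in B_\alpha)=c
\end{equation}
whenever the terms $t_b$ together involve fewer than $|\alpha|$ variables. In terms over a set $X$, all symbols with $|\alpha|>|X|$ can thus be eliminated, so the theory has small free algebras.

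\begin{lem}\label{lem:M}
For every infinite ordinal $\delta$, the semilattice $\Pfin\delta$ carries the structure of a countably generated $(\CM,\Pfin)$-tensor algebra.
\end{lem}
\begin{proof}
For infinite $\alpha$, call a family $(a_b)$ of finite sets \emph{$\alpha$-thin} if there is a set $Z$ with $|Z|<|\alpha|$ such that the numbers $|a_b\setminus Z|$ have a finite bound. Interpret $c$ as $\emptyset$, and put
\[
f_{\alpha,\beta,i}(a)=
\begin{cases}
\{\alpha\}&\text{if $\omega\le\alpha<\delta$ and $a$ is not $\alpha$-thin,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
A family of empty sets is $\alpha$-thin. The pointwise union of two families is $\alpha$-thin if and only if both are: unite the sets $Z$ and add the bounds. So the basic operations, and hence all term operations, preserve finite joins.

Equation~\eqref{eq:M} is trivial for finite $\alpha$. For infinite $\alpha$, let $Z$ be the union of the finite sets assigned to the variables, so that $|Z|<|\alpha|$. The value of each $t_b$ is contained in $Z$ or has at most one element. The arguments thus form an $\alpha$-thin family, and~\eqref{eq:M} holds.

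Finally, consider the subalgebra generated by the sets $\{n\}$ for $n<\omega$. Suppose that $\omega\le\alpha<\delta$ and that it contains $\{\gamma\}$ for all $\gamma<\alpha$. Then it contains $\Pfin\alpha$. Since $|\Pfin\alpha|=|\alpha|\le|B_\alpha|$, some $B_\alpha$-indexed family $a$ enumerates $\Pfin\alpha$. This family is not $\alpha$-thin, because $\alpha\setminus Z$ is infinite whenever $|Z|<|\alpha|$. Hence the subalgebra contains $f_{\alpha,0,0}(a)=\{\alpha\}$. By induction it is all of $\Pfin\delta$.
\end{proof}

\noindent We turn to the \emph{strict non-empty well-order monad} $\CW$ of~\cite{GS11a} and~\cite[Section~6]{BGLS13}. The set $\CW X$ consists of an element $\bot$ and the well-orders on non-empty subsets of $X$, which we read as transfinite lists without repetitions. The unit sends $x$ to the one-element list $\one{x}$. One obtains $f^*(w)$ by replacing each entry $x$ of $w$ with $f(x)$ and concatenating. The result is $\bot$ if $w$ or one of these $f(x)$ is $\bot$, or if a repetition arises. Let $\Sigma^\star_{2,2}$ be the monad given by two binary operations $u_0,u_1$ and no equations.

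The next construction retains from~\cite{GS11a,BGLS13} the idea that values of $u_0$ and $u_1$ must alternate in a list. In place of their recursively defined algebra of terms, it uses intervals of ordinals, in which parities alternate automatically. The \emph{parity} of $\lambda+n$, for $\lambda$ zero or a limit and $n$ finite, is $n$ modulo $2$.

\begin{lem}\label{lem:W}
For every ordinal $\delta>0$ there is a small $(\CW,\Sigma^\star_{2,2})$-tensor algebra with one generator and at least $|\delta|$ elements.
\end{lem}
\begin{proof}
For $\alpha<\beta\le\delta$, let the \emph{interval} $[\alpha,\beta)\in\CW\delta$ list the ordinals $\gamma$ with $\alpha\le\gamma<\beta$ in increasing order. A concatenation can be an interval only if all its factors are intervals. Identifying all non-intervals with $\bot$ is therefore a congruence on the free algebra $\CW\delta$, as in a Rees quotient of semigroups. Let $D$ be the quotient $\CW$-algebra, and for $j=0,1$ put
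\[
u_j(s,t)=
\begin{cases}
\one{\beta}&\text{if $s=\one{0}$ and $t=[0,\beta)$, where $\beta<\delta$ has parity $j$,}\\
\bot&\text{otherwise.}
\end{cases}
\]
For the tensor law it suffices that $u_0$ and $u_1$ are $\CW$-homomorphisms, i.e.\ that
\[
u_j\bigl(p^D(s),p^D(t)\bigr)=p^D\bigl(u_j(s_i,t_i)\mid i\in I\bigr)
\]
for all $p\in\CW I$ and $s,t\in D^I$. If $p=\bot$, both sides are $\bot$. If $p$ has one entry, then $p^D$ is a projection and the equation is trivial. Let $p$ have at least two entries. The left side is $\bot$ because $p^D(s)\ne\one{0}$. The right side is $\bot$ because each factor is $\bot$ or a single ordinal of parity $j$, and no interval begins with two ordinals of the same parity.

For $0<\beta<\delta$, the interval $[0,\beta)$ is the concatenation of the lists $\one{\alpha}$ with $\alpha<\beta$, and $\one{\beta}=u_j(\one{0},[0,\beta))$ for the appropriate $j$. By induction, $\one{0}$ generates every $\one{\beta}$, and hence all of $D$.
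\end{proof}

\noindent Together with Lemma~\ref{lem:bound}, these two lemmas give

\begin{thm}
Neither $\CM\otimes\Pfin$ nor $\CW\otimes\Sigma^\star_{2,2}$ exists, whether as a genuine or as a spurious tensor.
\end{thm}

\section{Conclusion}

\noindent We have shown that finite powerset has no tensor with the monad $X\mapsto X+(\Nat\times\PSet X)$, and have reproved the positive result and both counterexamples of~\cite{BGLS13}. The proofs show why the bound $\omega$ is exceptional. An infinitary operation that preserves finite joins can disregard joins of any fixed length and still respond to joins of unbounded length, and this can be iterated through all the ordinals. An operation that preserves countable joins is determined on such arguments by its values on their finite stages, so generation ends after $\omega$ stages and one further join. Our arguments do not address the question, raised in~\cite{BGLS13}, of whether spurious tensors exist.

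\end{document}
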